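# Zermelo's problem: Optimal time and a sharp forecast threshold for slow vessels in 2D turbulent flows

Claude

*Autonomous unpublished manuscript*

## Abstract

We study time-optimal navigation of a vessel with small slip velocity $V_s$ in a periodic 2D Navier–Stokes flow stirred by a Gaussian force, white in time, at any fixed viscosity. We prove that the globally minimal time to reach a small target is almost surely asymptotic to $\lambda^{-1}\ln(1/V_s)$, where $\lambda$ is the Lyapunov exponent of passive tracers. A feedback policy with eight steering directions attains this time even under arbitrary disturbances of size $V_s/2$. We also prove that the same time is a sharp threshold for the length of the flow forecast. With a slightly longer forecast the optimum is attained. With a slightly shorter one, every policy needs a time that grows as a power of $1/V_s$ to reach a target of radius $V_s$. With no forecast it needs at least $V_s^{-1+o(1)}$.

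**Learned policies steer slow vessels through turbulent flows, but their quality has been judged against trajectories that are only known to be locally optimal. Here the true optimum is determined in the limit of weak propulsion, together with a robust policy that reaches it. We also find how far ahead the flow must be known. Below this horizon, no learning algorithm can avoid an exponentially longer journey.**

## I. Introduction

Gliders, drifters and microswimmers are often much slower than the currents that carry them. Finding their fastest route is Zermelo's problem [1]. Biferale *et al.* [2] showed numerically that Reinforcement Learning (RL) with eight steering directions finds fast and robust routes in frozen and evolving 2D turbulence, down to $V_s=0.2\,u_{\max}$. They also found classical Optimal Navigation (ON) to be unstable in the frozen flow. Two points remained unsettled for the evolving flow. There was no optimum to compare with, and training used the flow over the whole journey, with no estimate of how much of this knowledge is necessary.

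Parfenyev later computed ON paths in evolving turbulence and found tabular RL to be 35–75% slower [3]. Neural policies trained by a genetic algorithm essentially closed this gap in the examples studied [4]. Both works stress that their benchmarks are not proved to be global optima. Other studies consider feedback around an ON path [5], planning over a finite horizon [6] and steering from local measurements [7].

Rigorous bounds on the travel time exist for general incompressible flows [8,9]. They include frozen flows, so they cannot give less than order $1/V_s$. A logarithmic time is suggested by the targeting method of Shinbrot, Ott, Grebogi and Yorke [10], who argued, and checked numerically, that chaos amplifies a small control until it covers the target. Chaos of tracers in randomly forced Navier–Stokes flows was established in [11,12].

In this paper we prove that, for such flows, the global optimum is

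$$T^*=\frac{1+o(1)}{\lambda}\ln\frac1{V_s},$$

and that a robust eight-action policy attains it. We further prove that $\lambda^{-1}\ln(1/V_s)$ is the critical forecast horizon, separating logarithmic from power-law travel times. To our knowledge, neither the optimal time in a Navier–Stokes flow nor such a threshold has been obtained before. The results are analytical and asymptotic in $V_s$.

Section II defines the model. Section III constructs a fast policy from a long forecast, and Sec. IV bounds all policies that have a short one. Section V compares the two cases, and Sec. VI concludes.

## II. Problem set-up

The flow is the statistically stationary, mean-zero solution, for $t\in\mathbb R$, of

$$\partial_tu+u\cdot\nabla u=-\nabla p+\nu\Delta u+\sum_{k\in\mathcal K}c_k k^\perp\big[\cos(k\cdot x)\dot W^{k,1}+\sin(k\cdot x)\dot W^{k,2}\big],\qquad\nabla\cdot u=0, \tag{1}$$

on the torus $\mathbb T^2$ of side $2\pi$. Here $\nu>0$, $c_k\ne0$, and the $W$ are independent Brownian motions. The finite set $\mathcal K$ generates $\mathbb Z^2$ and contains two vectors of different length. The band $5\le|k|\le6$ used in [2] qualifies, since it contains $(5,0)$, $(5,1)$ and $(6,0)$. The large-scale energy sink of [2] is omitted. The stationary law $\mu$ is unique [13], so the flow is statistically homogeneous.

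The vessel obeys

$$\dot X_t=u(X_t,t)+v_t,\qquad |v_t|\le V_s,\qquad X_0=x_A. \tag{2}$$

Its arrival time $T$ is the first time it comes within distance $d_B$ of $x_B$ on the torus. We write $T^*(V_s,d_B)$ for the minimum of $T$ over all controls when the entire flow is known, and set

$$\ell=\ln(1/V_s).$$

Let $\mathcal F_t$ be generated by the flow and forcing up to time $t$, together with any independent random numbers used by the policy. A policy has **forecast horizon $H$** if $v_t$ is progressively measurable with respect to $\mathcal F_{t+H}$. It may use the whole velocity field up to time $t+H$, with unlimited precision and computation. Heading for the target, reacting to local gradients [7], and applying a policy trained on other realizations all have $H=0$.

Let $\phi_{s,t}$ be the tracer flow map, lifted to the plane when we compare nearby points. Put $x_t=\phi_{0,t}(x)$, $A_t=\phi_{0,t}(x_A)$ and $I_{s,t}=\int_s^t\|\nabla u\|_\infty\,dr$. We use the following results of Cooperman and Rowan [12]. The state space consists of mean-zero, divergence-free $H^5$ fields, $\omega$ is the vorticity, and $E_u$ denotes expectation from the initial field $u$.

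* **(N1)** The Feller process $(u_t,x_t)$ has the unique stationary measure $\mu\times\mathrm{Leb}$, with Leb normalized.
* **(N2)** The exponent $\lambda=\lim_{t\to\infty}t^{-1}E\ln\|D\phi_{0,t}(x)\|$ is positive.
* **(N3)** There are a continuous function $\Phi\ge0$ and $\alpha\in(0,1)$ such that $E_ue^{\eta\Phi(u_t)}\le Ce^{\alpha\eta\Phi(u)}$ for $t\ge1$ and $0<\eta<2$. Also, $E_ue^{KI_{0,t}}\le C_{K,\eta,t}\,e^{\eta\Phi(u)}$ for all $K,\eta,t>0$.
* **(N4)** For each $n$, each $0<s<t$ and small $\eta>0$, $E_u\exp\big(\eta\sup_{[s,t]}\|\omega\|_{H^n}^{2/(n+2)}\big)\le Ce^{\Phi(u)}$.

Iterating (N3) with Jensen's inequality gives

$$E_ue^{\Phi(u_t)}\le C\exp\big(\alpha^{\lfloor t\rfloor}\Phi(u)\big),\qquad t\ge1, \tag{3}$$

and hence $\int e^\Phi d\mu<\infty$. In the stationary state, therefore, $e^{I_{0,t}}$ and the supremum of any $C^n$ norm of $u$ over a bounded time interval have all moments. By (N4) with $n=2$ and the Borel–Cantelli lemma,

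$$G(t):=\sup_{[0,t]}\|\nabla u\|_\infty=O(\ln^2t)\quad\text{almost surely.} \tag{4}$$

Finally, Itô's formula for the tracer velocity $Z_t=u(x_t,t)$ gives

$$dZ_t=b_t\,dt+\Sigma^{1/2}d\beta_t,\qquad b_t=(\nu\Delta u-\nabla p)(x_t,t),\qquad\Sigma=\sum_kc_k^2\,k^\perp\otimes k^\perp. \tag{5}$$

The matrix $\Sigma$ is constant and positive definite. By Lévy's criterion, $\beta$ is a planar Brownian motion.

## III. Navigation with a long forecast

### A. Methods

Following the idea of [10], we let the flow stretch a small initial displacement into a curve. We then show that this curve sweeps across the target. Sweeping by advected curves was studied for white-in-time velocities in [14].

Let $\xi$ denote a flow history together with a point $x$, and let $\Theta_t$ shift the history by $t$ and move $x$ to $x_t$. By (N1), $\Theta_t$ is ergodic for $P\times\mathrm{Leb}$. Fix $0<\lambda'<\lambda$ and define

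$$U_K(\xi)=\{y:\ |\phi_{0,-n}(y)-\phi_{0,-n}(x)|\le Ke^{-\lambda'n}\text{ for all integers }n\ge0\},$$

$$S_K(\xi)=\bigcup_{0\le s\le1}\phi_{0,s}(U_K(\xi)).$$

Both are random compact sets.

**Lemma 1 (sweeping).** *For some integer $K$, the set $S_K(\xi)$ contains a disc with positive probability.*

*Proof.* The backward time-one maps have Lyapunov exponents $\pm\lambda$, and the logarithms of their $C^2$ norms are integrable. Ruelle's stable manifold theorem [15, Theorem 5.1] thus applies. For almost every $\xi$ it gives a $C^1$ arc $c(\sigma)$ through $x=c(0)$, contained in $U_K(\xi)$ for some finite $K$. The arc is tangent to the unstable line $E^u(\xi)$, which satisfies $E^u(\Theta_t\xi)=J_tE^u(\xi)$ with $J_t=D\phi_{0,t}(x)$.

Suppose that $u(x,0)\in E^u(\xi)$ almost surely. By stationarity, Fubini's theorem and continuity, $J_t^{-1}Z_t$ then stays on one line for all $t\ge0$. Its quadratic covariation matrix on $[0,1]$ has rank at most one. But $J_t$ is $C^1$ in time, so by (5) this matrix is $\int_0^1J_t^{-1}\Sigma J_t^{-\mathsf T}dt$, which is positive definite. This is a contradiction.

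So $c'(0)$ and $u(x,0)$ are linearly independent with positive probability. The $C^1$ map $(\sigma,s)\mapsto\phi_{0,s}(c(\sigma))$ then has a nonzero Jacobian near $(0,0)$, and its image for $0<s<1$ contains a disc. Countability gives a fixed $K$. ∎

A planned path is unstable if its control is simply replayed. We stabilize it by aiming at it, as in the extremal shift of Krasovskii and Subbotin [16]; see also [5].

**The aiming policy.** Let $Y_t$ be a fastest path from $x_A$ to the point $x_B$ for the reduced speed $V_s/8$. Its duration is $T_0=T^*(V_s/8,0)$. When $T_0$ is finite such a path exists, because the control set is compact and convex, and it can be selected measurably from the flow on $[0,T_0]$.

At intervals $\Delta t$ the vessel reads its position $\hat X$ with error at most $\delta$. Among the eight directions $j\pi/4$, it selects the direction $n$ closest to $Y-\hat X$ and holds it at full speed. We allow an arbitrary disturbance $w$:

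$$\dot X_t=u(X_t,t)+V_sn_t+w_t,\qquad |w_t|\le V_s/2.$$

**Lemma 2 (tracking).** *Let $\delta\le V_s\Delta t$, $288\,G(T_0)\Delta t\le1$ and $R=36V_s\Delta t$. If $|X_0-x_A|<R$, then $|X_t-Y_t|<R$ on $[0,T_0]$.*

*Proof.* Put $e=X-Y$ and $\kappa=3V_s\Delta t=R/12$. As long as $|e|\le R$,

$$|\dot e-V_sn|\le G(T_0)R+V_s/8+V_s/2\le3V_s/4.$$

In particular $|\dot e|\le2V_s$. The value $\hat e=\hat X-Y$ at the last reading therefore satisfies $|e-\hat e|\le\kappa$. The choice of action gives $n\cdot\hat e\le-c_8|\hat e|$, with $c_8=\cos(\pi/8)$. Hence

$$n\cdot e\le-c_8|e|+(1+c_8)\kappa\le-\tfrac34|e|\qquad\text{when }|e|\ge11.5\,\kappa.$$

So $d|e|/dt\le0$ for $11.5\,\kappa\le|e|\le12\,\kappa$, and $|e|$ cannot reach $R$. ∎

### B. Results

**Theorem 1.** *Fix $x_A$. The following statements hold almost surely.*

*(i) $\limsup_{V_s\to0}\ \sup_{x_B}T^*(V_s,0)/\ell\le1/\lambda$.*

*(ii) Let $\Delta t\le(\ln\ell)^{-3}$, $\delta\le V_s\Delta t$ and $d_B\ge R=36V_s\Delta t$. The aiming policy arrives by time $(1+o(1))\ell/\lambda$. This holds uniformly over targets, starting points with $|X_0-x_A|<R$, reading errors and disturbances.*

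*Proof.* By Lemma 1 there are fixed $K$, $r>0$ and $z\in\mathbb Q^2$ such that the event

$$\mathcal E=\{S_K(\xi)\text{ contains the disc of radius }2r\text{ about }x+z\}$$

has positive probability. By homogeneity, its probability given $x$ does not depend on $x$.

Cover the torus by finitely many discs $Q_i$ of radius $r$. Each event $\mathcal E_i=\mathcal E\cap\{x+z\in Q_i\}$ has positive probability, and on it $S_K$ covers $Q_i$. Fix $\varepsilon>0$. By Birkhoff's theorem, for almost every $\xi$ and all large $t_0$, the orbit $\Theta_t\xi$ visits every $\mathcal E_i$ during $[t_0,(1+\varepsilon)t_0]$. By homogeneity this holds almost surely for $x=x_A$.

Given $x_B\in Q_i$, let $t$ be such a visiting time. There is then a passive trajectory $y_s$ that passes through $x_B$ during $[t,t+1]$ and satisfies $|y_{t-n}-A_{t-n}|\le Ke^{-\lambda'n}$ for all $n\ge 0$. Choose $n$ with $s_0=t-n\in[1,2)$, and put $a=y_{s_0}-A_{s_0}$. The path

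$$X_s=A_s+(s/s_0)\,a,\qquad0\le s\le s_0,$$

joins $x_A$ to $y_{s_0}$. It requires a slip speed of at most

$$(1+G(2))|a|\le(1+G(2))Ke^{-\lambda'(t_0-2)}.$$

This equals $V_s$ for a choice $t_0=\ell/\lambda'+O(1)$ that is independent of $x_B$. After time $s_0$ the vessel drifts with $y_s$ and arrives by time $(1+\varepsilon)t_0+1$. Letting $\varepsilon\downarrow0$ and $\lambda'\uparrow\lambda$ along sequences proves (i).

By (i), $T_0\le(1+o(1))(\ell+\ln8)/\lambda$. By (4), $G(T_0)\Delta t\to0$. Lemma 2 now gives (ii). ∎

The policy also tolerates white noise of diffusivity $D$. Except with probability at most $4(1+T_0/\Delta t)e^{-V_s^2\Delta t/(128D)}$, given the flow, the noise path moves by at most $V_s\Delta t/4$ within each step. Subtract from $X$ the difference between the noise path and its piecewise linear interpolation. The result obeys Lemma 2 with $|w|\le V_s/4+G(T_0)V_s\Delta t/2\le V_s/2$. A target of radius $37V_s\Delta t$ is thus reached by time $T_0$.

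## IV. Navigation with a short forecast

### A. Methods

We need two estimates. The first says that a tracer released without knowledge of the future rarely passes near the target.

**Lemma 3 (hitting).** *Let $0<\gamma<1$ and $L\ge1$, and let $x$ be $\mathcal F_0$-measurable. For $0<\rho<1$,*

$$P\big(\mathrm{dist}(x_t,x_B)\le\rho\text{ for some }t\in[1,L]\big)\le C\rho^{1-\gamma},$$

*with $C$ independent of $x$. For fixed $x=x_A\ne x_B$, the same bound holds on $[0,L]$, with $C$ depending on these points.*

*Proof.* Put $h=\rho^{\gamma/10}$ and $M=h^{-1/2}$, and first consider $t\in[h,2h]$. Let $\mathcal G$ be the event that $\|u\|_\infty$ and $\|\nu\Delta u-\nabla p\|_\infty$ are at most $M$ on $[0,2h]$. By the moment bounds, its complement has probability smaller than any power of $\rho$. Define

$$\tilde Z_t=Z_0+\int_0^tb_s1_{\{|b_s|\le M\}}ds+\Sigma^{1/2}\beta_t,\qquad\tilde x_t=x+\int_0^t\tilde Z_s\,ds.$$

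On $\mathcal G$ we have $\tilde x=x_t$ and $|\tilde Z|\le M$ throughout $[0,2h]$. An approach within $\rho$ then implies the event $\mathcal H$ that $\tilde x$ is within $2\rho$ of $x_B$ at one of at most $2+hM/\rho\le3/\rho$ fixed grid times in $[h,2h]$.

Girsanov's theorem gives a measure $Q$ under which $\Sigma^{-1/2}(\tilde Z-Z_0)$ is a Brownian motion independent of $\mathcal F_0$. Since $2hM^2=2$, every $L^p(Q)$ norm of $dP/dQ$ is bounded independently of $\rho$. Under $Q$ and given $\mathcal F_0$, the point $\tilde x_t$ is Gaussian with covariance $\Sigma t^3/3$. Its density on the torus is at most $C/h^3$, so $Q(\mathcal H)\le C\rho/h^3$. Hölder's inequality gives

$$P(\mathcal H)\le C(\rho/h^3)^{1-\gamma/2}.$$

Apply this to the at most $L/h$ intervals $[jh,(j+1)h]$, $j\ge1$, that cover $[h,L]$, each time starting from $x_{(j-1)h}$. The total is at most $C\rho^{1-9\gamma/10}$.

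For $x=x_A\ne x_B$ and small $\rho$, an approach during $[0,h]$ requires a speed of order $1/h$. Its probability is smaller than any power of $\rho$. ∎

The second estimate says that one cannot obtain more stretching than $\lambda$ by choosing positions from the past of the flow, even if arbitrary jumps are allowed. Its proof combines the standard argument for uniform subadditive bounds under unique ergodicity [17] with an exponential drift estimate of the kind used in [11,12].

**Lemma 4 (stretching).** *For every $\Lambda>\lambda$ there are an integer $m\ge1$ and constants $q,C>0$ with the following property. Put $t_k=km$, let $P_k$ be any $\mathcal F_{t_k}$-measurable points, and set $g_k=\|D\phi_{t_k,t_{k+1}}(P_k)\|\ge1$. Then, for all $i$ and $n$,*

$$E\prod_{k=i}^{i+n-1}g_k^{\,q}\le Ce^{q\Lambda mn}.$$

*Proof.* Write $\Lambda=\lambda+2\varepsilon$ and $\eta=(1-\alpha)/2$. Put $\chi_{s,t}=\ln\|D\phi_{s,t}(x_s)\|$ and $f_t(u,x)=E_u\chi_{0,t}$. The function $\chi$ is subadditive and $0\le\chi_{s,t}\le I_{s,t}$. By (N3), (3) and Jensen's inequality, summed over unit intervals,

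$$E_uI_{0,n}\le Cn+\eta\Phi(u)\quad\text{for all integers }n\ge1. \tag{6}$$

*Step 1.* We claim that, for all large $m$,

$$f_m(u,x)\le(\lambda+\varepsilon)m+2\eta\Phi(u)\quad\text{for all }u,x. \tag{7}$$

Suppose that (7) fails at $(u^m,x^m)$ along a sequence $m\to\infty$. Then (6) gives $\Phi(u^m)\le Cm$. Start the process at $(u^m,x^m)$ and put $n=\lceil\sqrt m\,\rceil+1$. By (3), $Ee^{\Phi(u_t)}\le C$ for $t\ge n-1$.

Let $\pi_m$ be the law of $(u_t,x_t)$ with $t$ uniform on $[n,m]$. By (N4) these laws are tight. Their limit points are stationary by the Krylov–Bogoliubov argument, so $\pi_m\to\mu\times\mathrm{Leb}$ by (N1).

Choose an integer $r$ with $\int f_r\,d\mu\,dx<(\lambda+\varepsilon/2)r$. The function $f_r$ is continuous, by continuous dependence on initial data and (N3), and it is bounded by $C+\Phi$. Hence $\int f_r\,d\pi_m<(\lambda+\varepsilon/2)r$ for large $m$.

Split $[n,m]$ into blocks of length $r$ and average over the offset of the blocks. Subadditivity gives

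$$\chi_{0,m}\le I_{0,n+r}+\frac1r\int_n^m\chi_{t,t+r}\,dt+I_{m,m+r}.$$

Taking expectations and using (6),

$$f_m(u^m,x^m)\le(\lambda+\varepsilon/2)m+\eta\Phi(u^m)+O(\sqrt m).$$

This contradicts the failure of (7).

*Step 2.* Set $\Gamma=\chi_{0,m}+\Phi(u_m)-\Phi(u)-\Lambda m$. By (3) and (7), $E_u\Gamma\le C-\varepsilon m$. Fix $m$ so large that this is at most $-1$. Hölder's inequality with exponents $3$ and $3/2$, together with (N3), gives

$$E_ue^\Gamma\le C_me^{(\eta+\alpha-1)\Phi(u)}=C_me^{-\eta\Phi(u)}.$$

If $\Phi(u)$ exceeds a fixed constant, this is at most 1, and so is $E_ue^{q\Gamma}$ for $0<q\le1$. For all other $u$, the variable $\Gamma$ is uniformly bounded below, so $E_ue^{|\Gamma|}\le C$. Taylor's formula then gives $E_ue^{q\Gamma}\le1-q+Cq^2$ for $q\le1/2$. Thus one small $q$ gives $E_ue^{q\Gamma}\le1$ for all $(u,x)$.

*Step 3.* Apply Step 2 at each time $t_k$ with $x=P_k$, using the Markov property. The terms in $\Phi$ telescope and $\Phi\ge0$, which proves the lemma with $C=\int e^{q\Phi}d\mu$. ∎

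### B. Results

A vessel with a forecast is at a position that depends on the future, so Lemmas 3 and 4 do not apply to it directly. We apply them instead to the point where it would now be if it had switched off its engine a time $H$ ago. That point depends only on the past.

**Theorem 2.** *Fix $x_A\ne x_B$ and $\varepsilon,\gamma\in(0,1)$. There are $c\in(0,1]$ and $C$ such that, for all small $V_s$, every policy with $H\le(1-\varepsilon)\ell/\lambda$ satisfies*

$$P(T\le t)\le C(1+t)\,(d_B+V_s^{\,c})^{1-\gamma}\qquad\text{for all }t,d_B\ge0. \tag{8}$$

*If $H$ stays bounded as $V_s\to0$, one may take $c=1$. For $t\le(1-\varepsilon)\ell/\lambda$, bound (8) also holds for $T^*$.*

*Proof.* Take $m,q$ from Lemma 4 with $\Lambda=(1+\varepsilon/2)\lambda$, and put $N=\lceil H/m\rceil$. Extend $X$ to negative times by $X_s=A_s$. For $i\le k$ define

$$Y_k^i=\phi_{t_i,t_k}(X_{t_i}),\qquad P_k=Y_k^{k-N}.$$

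Then $P_k$ is $\mathcal F_{t_k}$-measurable and $Y_k^k=X_{t_k}$. Let

$$M_k=\Big(m+\int_{t_k}^{t_{k+1}}\|\nabla^2u\|_\infty\,ds\Big)e^{2I_{t_k,t_{k+1}}}.$$

This variable has all moments. For $s\in[t_k,t_{k+1}]$, Grönwall's inequality shows that $M_k$ bounds the first and second derivatives of $\phi_{t_k,s}$, and that

$$|X_s-\phi_{t_k,s}(X_{t_k})|\le V_sM_k. \tag{9}$$

*Step 1: a good event.* Put $\sigma=\varepsilon/4$, $M=V_s^{-\sigma/5}$ and $\rho=V_s^{\sigma/2}$. For indices $0\le k\le t/m$, require that $M_k\le M$ and that every product of at most $N$ consecutive $g_k$ is at most $V_s^{\sigma-1}$.

Since $g_k\ge1$, only the longest product from each starting index needs to be checked. By Lemma 4 and Markov's inequality, it violates the requirement with probability at most

$$CV_s^{q(1-\sigma)}e^{q\Lambda(H+m)}\le C'V_s^{q\sigma},$$

because $\Lambda H\le(1-2\sigma)\ell$. So the good event fails with probability at most $C(1+t)V_s^{q\sigma}$.

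*Step 2: the vessel stays near $P_k$.* On the good event we claim that, for $k\le t/m$,

$$|Y_k^i-P_k|\le\rho\qquad\text{whenever }k-N\le i\le k. \tag{10}$$

For $k=0$ all these points equal $x_A$. Assume (10) up to $k$, and let $D_j^i=|Y_j^{i+1}-Y_j^i|$. This vanishes for $i<0$, and (9) gives $D_{i+1}^i\le V_sM$.

On the disc of radius $\rho$ about $P_j$, the map $\phi_{t_j,t_{j+1}}$ has Lipschitz constant at most $g_j(1+M\rho)$. For $k+1-N\le i\le k$ and $i<j\le k$, both $Y_j^i$ and $Y_j^{i+1}$ lie in that disc by the induction hypothesis. Therefore, for $i\ge0$ in this range,

$$D_{k+1}^i\le V_sM(1+M\rho)^N\prod_{j=i+1}^kg_j\le2V_s^{4\sigma/5}.$$

Here we used $N=O(\ell)$ and $M\rho=V_s^{3\sigma/10}$. The sum of at most $N$ such terms is below $\rho$ for small $V_s$. This proves (10) for $k+1$.

*Step 3: arrival requires a lucky tracer.* By (9) and (10), for $1\le k\le t/m$ and $s\in[t_k,t_{k+1}]$,

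$$|X_s-\phi_{t_{k-1},s}(P_{k-1})|\le3M^2\rho=3V_s^{\sigma/10}. \tag{11}$$

On $[0,m]$ the same bound holds for $|X_s-A_s|$. Arrival by time $t$ thus forces one of at most $1+t/m$ tracers to pass within $d_B+3V_s^{\sigma/10}$ of $x_B$. The first starts from $x_A$. Each of the others starts from a point determined by the past and must pass between $m$ and $2m$ time units later. Lemma 3 gives (8) with $c=\min(\sigma/10,q\sigma)$.

For bounded $H$, take $m=1$ and skip Steps 1 and 2. Grönwall's inequality bounds the left side of (11) by $V_s(N+2)\exp I_{t_{k-1-N},t_{k+1}}$. This exceeds $V_s^{1-\gamma/2}$ with probability smaller than any power of $V_s$. Lemma 3 with $\gamma/2$ then gives (8) with $c=1$.

Finally, take $t\le H=(1-\varepsilon)\ell/\lambda$. Then $P_k=A_{t_k}$ for all $k\le t/m$, whatever the control. None of the events estimated above involves the control, so the bound holds for $T^*$. ∎

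## V. Comparison between long and short forecasts

The bounds of the last two sections match.

**Theorem 3.** *Fix $x_A\ne x_B$.*

*(i) Optimal time. For any target radii $0\le d_B\le\ell^{-3}$, almost surely*

$$\lim_{V_s\to0}\frac{T^*(V_s,d_B)}{\ln(1/V_s)}=\frac1\lambda.$$

*(ii) Forecast threshold. Let $d_B=V_s$ and $0<\varepsilon<1$.*

* *If $H\ge(1+\varepsilon)\ell/\lambda$, the aiming policy achieves $T\le(1+o(1))T^*$ almost surely, under the errors and disturbances of Theorem 1.*
* *If $H\le(1-\varepsilon)\ell/\lambda$, there is $c'>0$ such that every policy has $T\ge V_s^{-c'}$ with probability tending to one.*
* *If $H$ is bounded, this holds for every $c'<1$.*

*Proof.* The upper bound in (i) is Theorem 1. For the lower bound, apply Theorem 2 with $V_s=e^{-n}$, $d_B=n^{-3}$ and $\gamma=1/6$:

$$P\big(T^*(e^{-n},n^{-3})\le(1-\varepsilon)n/\lambda\big)\le Cn^{-3/2}.$$

The Borel–Cantelli lemma and the monotonicity of $T^*$ in both arguments give (i).

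For the first case of (ii), take $\Delta t=(\ln\ell)^{-3}$, so that $R\le d_B$ for small $V_s$. Use the aiming policy if $T_0\le H$, and drift otherwise. This policy has horizon $H$, and Theorem 1 shows that almost surely $T_0\le H$ for all small $V_s$. Part (i) and Theorem 1(ii) give the claim. The other two cases follow from (8) with $t=V_s^{-c'}$, $c'<c$ and $\gamma$ small. ∎

Frozen flows behave very differently. If $u=\nabla^\perp\psi$ is independent of time, then $|d\psi(X_t)/dt|\le V_su_{\max}$, and so

$$T^*\ge\frac{|\psi(x_B)-\psi(x_A)|-u_{\max}d_B}{V_s\,u_{\max}}.$$

For endpoints on different levels of $\psi$, a slow vessel is therefore exponentially faster in an evolving flow than in a frozen one, provided that it has the forecast. Without a forecast, Theorem 3 gives a lower bound with the same exponent as in the frozen flow.

## VI. Conclusions

We have determined the global optimum of Zermelo's problem for a slow vessel in a randomly forced 2D Navier–Stokes flow. To leading order it depends on the flow only through the tracer Lyapunov exponent. The sensitivity that makes a replayed control unreliable is also what makes the journey short. Feedback with the eight actions of [2] removes the instability at no cost to leading order.

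The forecast threshold applies to every algorithm. In the regime considered, it proves the expectation of [2] that training on the actual future flow cannot be replaced by training on other realizations. It also shows that a forecast covering any fixed fraction less than one of the optimal journey is not enough.

The results have limits. They concern $V_s\to0$ at fixed viscosity and small targets, and give no error estimate at $V_s=0.2\,u_{\max}$. The aiming policy takes the planned path as given, and we do not bound the cost of computing it. Targets are defined on the torus: the lower bounds carry over to the periodic plane, but the upper bound is not proved there. Including linear drag would require (N1)–(N4) for that equation. The best exponent $c'$ below the threshold, and the extension to 3D flows, remain open.

## References

1. E. Zermelo, Z. Angew. Math. Mech. **11**, 114 (1931).
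2. L. Biferale, F. Bonaccorso, M. Buzzicotti, P. Clark Di Leoni and K. Gustavsson, Chaos **29**, 103138 (2019); arXiv:1907.08591.
3. V. Parfenyev, Phys. Rev. E **114**, 015104 (2026); arXiv:2512.08766.
4. V. Parfenyev, "Learning minimum-time navigation policies in two-dimensional flows with a genetic algorithm," arXiv:2610.12177.
5. L. Piro, B. Mahault and R. Golestanian, "Optimal navigation of microswimmers in complex and noisy environments," arXiv:2204.01116.
6. K. Krishna, Z. Song and S. L. Brunton, "Finite-horizon, energy-optimal trajectories in unsteady flows," arXiv:2103.10556.
7. R. Monthiller, A. Loisy, M. A. R. Koehl, B. Favier and C. Eloy, Phys. Rev. Lett. **129**, 064502 (2022).
8. D. Burago, S. Ivanov and A. Novikov, Comm. Pure Appl. Math. **73**, 1453 (2020).
9. D. Burago, "When does turbulence strictly help a feeble fish?", arXiv:2612.10915.
10. T. Shinbrot, E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. **65**, 3215 (1990).
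11. J. Bedrossian, A. Blumenthal and S. Punshon-Smith, arXiv:1809.06484 and arXiv:1905.03869.
12. W. Cooperman and K. Rowan, "Exponential scalar mixing for the 2D Navier–Stokes equations with degenerate stochastic forcing," arXiv:2408.02459.
13. M. Hairer and J. C. Mattingly, Ann. of Math. **164**, 993 (2006).
14. D. Dolgopyat, V. Kaloshin and L. Koralov, "A limit shape theorem for periodic stochastic dispersion," Comm. Pure Appl. Math. **57**, 1127 (2004).
15. D. Ruelle, Publ. Math. IHÉS **50**, 27 (1979).
16. N. N. Krasovskii and A. I. Subbotin, *Game-Theoretical Control Problems* (Springer, 1988).
17. R. Sturman and J. Stark, Nonlinearity **13**, 113 (2000).
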